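\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\mathsf{T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}{Remark}

\title{Isomorphism under a primitive group can be tested\\
with about $\sqrt n$ queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a primitive permutation group of degree $n$ which does not contain
the alternating group. We determine, up to powers of $\log n$, the number of
queries needed to test with two-sided error whether two binary strings lie in
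the same $G$-orbit. It is $\sqrt{\log|G|}$ if one string is known, and
$\sqrt n$, whatever the group, if neither is. This settles the two-sided case
of a problem of Babai and Chakraborty, and includes isomorphism of uniform
hypergraphs of every rank. We also show that their formulas for one-sided error
do not extend from primitive to transitive groups.
\end{abstract}

\section{Introduction}

Isomorphism of graphs, isomorphism of hypergraphs and equality up to a cyclic
shift are all instances of one question: do two strings lie in the same orbit
of a given permutation group? We ask how much of the strings must be read in
order to answer this question approximately.

Let $G$ act on a set $\Omega$ of size $n$. A \emph{string} is a function
$\Omega\to\{1,-1\}$. We write $\dist$ for normalized Hamming distance, and put
\[
 \dist_G(x,y)=\min_{g\in G}\dist(x,y\circ g).
\]
A \emph{tester} is a randomized algorithm which queries values of the strings,
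accepts with probability at least $2/3$ if $\dist_G(x,y)=0$, and rejects with
probability at least $2/3$ if $\dist_G(x,y)\ge\delta$. Its error is
\emph{one-sided} if it always accepts in the first case; in general the error
is \emph{two-sided}. Let $q_1(G,\delta)$ be the worst-case number of queries
required when $y$ is known in advance, and $q_2(G,\delta)$ the number required
when both strings are unknown. Only queries are counted, not running time.

Babai and Chakraborty~\cite{BC} introduced the problem in this generality. They
proved that, for primitive groups and one-sided error, the two complexities are
$\log|G|$ and $\sqrt{n\log|G|}$, up to powers of $\log n$. Their work left open
the case of two-sided error, and that of transitive groups which are not
primitive. Our main result settles the former.

\begin{thm}\label{main}
There are absolute constants $c,c'>0$ with the following property. If $G$ is a
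primitive group of degree $n$, other than $S_n$ and $A_n$, and
$0<\delta\le1/10$, then
\begin{gather*}
 c'\,\frac{\sqrt{\log|G|}}{(\log n)^2}\;\le\;q_1(G,\delta)\;\le\;
 \sqrt{\log|G|}\,\Bigl(\frac{\log n}{\delta}\Bigr)^{c},\\
 c'\sqrt n\;\le\;q_2(G,\delta)\;\le\;
 \sqrt n\,\Bigl(\frac{\log n}{\delta}\Bigr)^{c}.
\end{gather*}
The upper bounds are achieved by non-adaptive testers.
\end{thm}

\begin{cor}\label{hyper}
Fix $\delta\le1/10$, and let $2\le k<m/2$. Up to a factor $(k\log m)^{O(1)}$,
the query complexity of testing isomorphism of $k$-uniform hypergraphs on $m$
vertices is $\sqrt m$ if one hypergraph is known, and $\binom mk^{1/2}$ if
neither is.
\end{cor}

For transitive groups, on the other hand, both formulas of~\cite{BC} fail, the
first of them by an exponential margin.

\begin{thm}\label{trans}
For every $\epsilon>0$ there is a family of transitive groups $G$, of
arbitrarily large degree $n$, with $\log|G|\ge n^{1-\epsilon}$ and with the
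following property. For each fixed $\delta>0$, there are one-sided testers
making $O(\log n)$ queries if one string is known, and $O(\sqrt n\log n)$
queries if neither is.
\end{thm}

\begin{rk}
The groups $S_n$ and $A_n$ must be excluded from Theorem~\ref{main}. For them
it is enough to estimate the proportion of ones in each string, which takes
$O(\delta^{-2})$ queries.
\end{rk}

\begin{rk}
For graphs, the exponents in Corollary~\ref{hyper} were known. Fischer and
Matsliah~\cite{FM} obtained $\widetilde\Theta(\sqrt m)$ when one graph is
known, and the bounds $\Omega(m)$ and $\widetilde O(m^{5/4})$ when neither is.
Onak and Sun~\cite{OS} improved the last bound to
$m\cdot2^{O(\sqrt{\log m})}$. For fixed $k\ge3$, the best earlier upper bounds
that we know are $\widetilde O(m)$ and $\widetilde O(m^{(k+1)/2})$,
from~\cite{BC}. Note that $k$ need not be fixed in the Corollary, so the proof
cannot afford a loss such as $2^k$ or $k!$.
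\end{rk}

We use the following theorem of Cameron~\cite{Cam}, in the sharp form due to
Mar\'oti~\cite{Mar}. It is our only use of the classification of finite simple
groups.

\begin{lem}\label{cameron}
If $G$ is primitive of degree $n$, then one of the following holds.
\begin{enumerate}
\item[(a)] $A_m^r\le G\le S_m\wr S_r$, where $S_m$ acts on $k$-sets with
$1\le k\le m/2$, and the wreath product has the product action, of degree
$n=\binom mk^r$.
\item[(b)] $\log|G|=O((\log n)^2)$.
\end{enumerate}
\end{lem}

In case (a) we put $d=kr$. If $G$ is not $S_n$ or $A_n$, then
\begin{equation}\label{sizes}
 2\le d\le\log n,\qquad m\le2\sqrt n,\qquad \log|G|=O(m(\log n)^2).
\end{equation}
Here and below $\log$ has base $2$.

\section{Outline of the proof}

Put $\Lambda=\delta^{-1}\log n$, so that $\Lambda\ge10$. Call $G$ \emph{large}
if it is as in Lemma~\ref{cameron}(a), with $d\ge2$ and $m\ge\Lambda^{c_0}$,
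where $c_0$ is a sufficiently large absolute constant. The other groups in
Theorem~\ref{main} are \emph{small}; they satisfy $\log|G|\le\Lambda^{O(1)}$.

\begin{lem}[Main Lemma]
A large group has non-adaptive testers making $\sqrt m\,\Lambda^{O(1)}$ queries
if one string is known, and $\sqrt n\,\Lambda^{O(1)}$ queries if neither is.
\end{lem}

Since $\log|G|\ge m$ for large groups, this gives the upper bounds of
Theorem~\ref{main} for them. For small groups the testers of~\cite{BC} suffice.
They read random positions, and accept if some $g\in G$ is consistent with what
has been read. If $y$ is known, read $\lceil\delta^{-1}\ln(10|G|)\rceil$
positions of $x$. Otherwise read each position of each string independently
with probability $p$, where $p^2=\min\{1,\ln(10|G|)/(\delta n)\}$, but accept
at once if the sample exceeds ten times its expected size. If
$\dist_G(x,y)\ge\delta$, then in both cases a given $g$ is consistent with the
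sample with probability at most $1/(10|G|)$.

For a large group, this union bound is too expensive. We replace the elements
of $G$ by only $\exp(\Lambda^{O(1)})$ candidates. Each candidate describes a
fractional matching between two copies of the $rm$ underlying vertices. We need
to show that
\begin{enumerate}
\item[(a)] a fractional matching of operator norm at most $1$, under which $x$
and $y$ nearly agree, can be rounded to an element of $G$;
\item[(b)] if $x$ and $y$ are isomorphic, some candidate is such a matching;
\item[(c)] both the norm condition and the agreement can be checked while
examining only about $\sqrt m$ vertices in detail.
\end{enumerate}
Section~\ref{frac} proves (a), which is enough for the case of one known string
in Section~\ref{known}. Section~\ref{weights} constructs the matchings
for~(b), and Section~\ref{sampling} gives the estimates for~(c). They are put
together in Section~\ref{completion}. The lower bounds are proved in
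Section~\ref{lower}, and Theorem~\ref{trans} in Section~\ref{imprim}.

The device of labelling vertices by their relation to a small guessed core is
due to Fischer and Matsliah~\cite{FM}, and Sections~\ref{known} and~\ref{lower}
follow their arguments for graphs. Comparing two unknown distributions of
labels would in general take $m^{2/3}$ samples~\cite{Val}. The idea of avoiding
this cost by first learning approximate distances between the vertices comes
from Onak and Sun~\cite{OS}. We use these distances to scale a positive
semidefinite kernel. This produces a bound on an operator norm, and such a
bound passes to tensor powers without loss.

\section{Fractional isomorphisms}\label{frac}

From here to the end of Section~\ref{completion}, $G$ is large. It acts on a
set $V=V_1\cup\dots\cup V_r$ of \emph{vertices}, where the parts $V_i$ are
disjoint and have size $m$. The \emph{points}, or elements of $\Omega$, are the
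subsets of $V$ meeting each part in $k$ vertices. Let $\Pi\le S_r$ be the group
induced on the parts. Set
\[
 \theta=\Bigl(\frac{\delta}{200d^2}\Bigr)^2,\quad
 \gamma=\Bigl(\frac{\theta}{100d}\Bigr)^4,\quad
 \beta=\frac{\ln(m/\gamma)}{\gamma},\quad
 \ell=\Bigl\lceil\frac{2\beta^2}{\gamma^2}\ln(600rm^2)\Bigr\rceil .
\]
Each of $1/\theta$, $1/\gamma$, $\beta$ and $\ell$ is at most $\Lambda^{O(1)}$,
with an exponent independent of $c_0$. So we may assume that $d^2/m\le\gamma$.

A \emph{face} of type $i$ is a set obtained from a point by removing a vertex
of $V_i$. The number of faces of each type is
\begin{equation}\label{faces}
 N=\frac{kn}{m-k+1}\le\frac{2kn}{m}.
\end{equation}
For a face $F$ of type $i$ and $u\in V_i$, let $x(F+u)$ be $x(F\cup\{u\})$ if
$u\notin F$, and $0$ otherwise. For $u,u'\in V_i$, let $\rho_x(u,u')$ be the
proportion of faces $F$ of type $i$ with $x(F+u)\ne x(F+u')$.

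A choice of $\ell$ faces $F_{i1},\dots,F_{i\ell}$ of each type $i$ defines a
\emph{labelling} for $x$, namely
\[
 \lambda(u)=\bigl(x(F_{i1}+u),\dots,x(F_{i\ell}+u)\bigr)\in\{0,1,-1\}^\ell
 \qquad(u\in V_i).
\]
It is \emph{accurate} if
$|\dist(\lambda(u),\lambda(u'))-\rho_x(u,u')|\le\gamma/(2\beta)$ whenever $u$
and $u'$ lie in the same part. By Hoeffding's inequality, independent uniform
faces give an accurate labelling with probability at least $1-1/300$. All this
notation applies to $y$ as well.

We also evaluate strings on $d$-tuples of vertices. The value is that at the
set of entries if this set is a point, and $0$ otherwise. For $\sigma\in\Pi$
put $X^\sigma=V_{\sigma(1)}^k\times\dots\times V_{\sigma(r)}^k$, and write $X$
when $\sigma$ is the identity. The proportion $\nu$ of tuples in $X$ with
distinct entries satisfies
\[
 \nu m^d=(k!)^r n,\qquad 1-\gamma\le\nu\le1 .
\]
Suppose that all entries of a tuple in $X^\sigma$ but one are chosen uniformly
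and independently. They are distinct with a probability $\nu'\le1$ which does
not depend on the omitted position. Changing the remaining entry from $v$ to
$w$ changes the value of $y$ with probability exactly $\nu'\rho_y(v,w)$. Now
let $\mathbf v,\mathbf w$ be uniform elements of $X^\sigma$ such that the $d$
pairs $(v_j,w_j)$ are independent. Changing one entry at a time gives
\begin{equation}\label{hybrid}
 \Pr\bigl(y(\mathbf v)\ne y(\mathbf w)\bigr)\le
 \nu'\sum_{j=1}^d\E\,\rho_y(v_j,w_j).
\end{equation}

An \emph{overlay} $P$ consists of an element $\sigma\in\Pi$ and non-negative
matrices $P_1,\dots,P_r$, where $P_i$ has rows indexed by $V_i$ and columns by
$V_{\sigma(i)}$. The matrix
$\mathbf P=P_1^{\otimes k}\otimes\dots\otimes P_r^{\otimes k}$ has rows indexed
by $X$ and columns by $X^\sigma$. The \emph{agreement} of the overlay is
\[
 \alpha(P)=m^{-d}\sum_{x(\mathbf u)=y(\mathbf v)\ne0}
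 \mathbf P(\mathbf u,\mathbf v).
\]
The \emph{mass} $\mu(D)$ of an $m\times m$ matrix $D$ is the sum of the
absolute values of its entries, divided by $m$. A \emph{contraction} is a
non-negative matrix of Euclidean operator norm at most~$1$. An $m\times m$
contraction has mass at most~$1$.

Let $P$ and $Q$ be overlays with the same $\sigma$, such that $\mu(Q_i)\le1$
and $\mu(P_i-Q_i)\le\epsilon\le1/d$ for all $i$. Expanding the tensor product,
we obtain
\begin{equation}\label{perturb}
 |\alpha(P)-\alpha(Q)|\le(1+\epsilon)^d-1\le2d\epsilon .
\end{equation}

\begin{lem}\label{stoch}
If $D$ is an $m\times m$ contraction with $\mu(D)\ge1-\epsilon$, where
$0\le\epsilon\le1$, then $\mu(D-Q)\le7\sqrt\epsilon$ for some doubly stochastic
matrix $Q$.
\end{lem}

\begin{proof}
We have $\|D\one-\one\|^2\le m-2m\mu(D)+m\le2\epsilon m$. So scaling down to
$1$ the rows whose sum exceeds $1$ removes mass at most $\sqrt{2\epsilon}$.
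Then doing the same to the columns removes at most $\sqrt{2\epsilon}$ more. The
resulting matrix can be increased to a doubly stochastic one, and this adds
mass at most $\epsilon+2\sqrt{2\epsilon}$.
\end{proof}

The next proof extends an argument of Pikhurko~\cite{Pik} for graphs.

\begin{lem}\label{round}
If some overlay $P$ consisting of contractions has $\alpha(P)\ge1-\theta$, then
$\dist_G(x,y)<\delta$.
\end{lem}

\begin{proof}
Since $\alpha(P)\le\prod_i\mu(P_i)^k$, each $P_i$ has mass at least $1-\theta$.
Lemma~\ref{stoch} and~\eqref{perturb} give an overlay $Q$ of doubly stochastic
matrices with $\alpha(Q)\ge1-\epsilon$, where $\epsilon=15d\sqrt\theta$. Choose
$\mathbf u\in X$ uniformly, and choose each $v_j$ independently according to
row $u_j$ of the appropriate $Q_i$. Then
$\Pr(x(\mathbf u)\ne y(\mathbf v))\le\epsilon$. The same bound holds if $v_j$
is replaced by a second independent choice $v_j'$ from the same row. Hence
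\[
 \nu'\,\E\,\rho_y(v_j,v_j')\le2\epsilon .
\]

By Birkhoff's theorem, there is a random permutation $h$ of $V$, taking each
$V_i$ to $V_{\sigma(i)}$, with $\Pr(h(u)=v)=Q_i(u,v)$ for $u\in V_i$. Take it
independent of $(\mathbf u,\mathbf v)$. For each value of $h$ we may
apply~\eqref{hybrid} to $\mathbf v$ and $h(\mathbf u)$. After averaging over
$h$, the pair $(v_j,h(u_j))$ has the distribution of $(v_j,v_j')$. Therefore
\[
 \Pr\bigl(x(\mathbf u)\ne y(h(\mathbf u))\bigr)\le(2d+1)\epsilon ,
\]
and some $h$ has
$\dist(x,y\circ h)\le(2d+1)\epsilon/\nu\le90d^2\sqrt\theta<\delta/2$.

Finally, $h$ differs from an element of $G$ by at most one transposition in
each part. These transpositions move at most a proportion $2d/m\le\delta/2$ of
the points.
\end{proof}

\section{One known string}\label{known}

We use the identity test of Batu et al.~\cite{Batu}. Given a distribution on a
set of size $m+1$, it takes $\sqrt m\,(\gamma^{-1}\log m)^{O(1)}$ samples from
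an unknown distribution on that set. With probability at least $2/3$, it
accepts if the two are equal, and rejects if their total variation distance
exceeds $\gamma$.

Choose $\ell$ random faces of each type, giving a labelling $\lambda$ for $x$.
A \emph{candidate} is an element $\sigma\in\Pi$ together with an arbitrary
choice of $\ell$ faces of each type, giving a labelling $\lambda'$ for the
known string $y$. There are at most $r!\,N^{r\ell}\le\exp(\Lambda^{O(1)})$
candidates. For a label $z$, let $n_i(z)$ be the number of vertices of $V_i$
with $\lambda$-label $z$, and $n_i'(z)$ the number of vertices of
$V_{\sigma(i)}$ with $\lambda'$-label $z$. Define an overlay by putting
$P_i(u,v)=1/n_i'(z)$ if $\lambda(u)=\lambda'(v)=z$, and $P_i(u,v)=0$ if the
labels differ. We make two checks on each candidate.

First, for each $i$, we test the distribution $n_i/m$ for identity with the
known distribution $n_i'/m$. Labels outside the support of the latter are
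merged into one, which does not change the total variation distance. A sample
costs $\ell$ queries.

Secondly, we estimate $\alpha(P)$ to within $\theta/5$. It is the average, over
$\mathbf u\in X$, of a number in $[0,1]$ determined by $x(\mathbf u)$ and the
labels of the entries of $\mathbf u$. A sample costs $d\ell+1$ queries.

The same samples serve all candidates. With $\Lambda^{O(1)}$ repetitions, all
checks are simultaneously correct with probability at least $9/10$, and the
number of queries is $\sqrt m\,\Lambda^{O(1)}$. We accept if some candidate
passes its identity tests and has estimated agreement at least $1-\theta/2$.

Suppose that $x=y\circ g$ and that $\lambda$ is accurate. Take the candidate
consisting of the permutation of the parts induced by $g$ and the images under
$g$ of the chosen faces. Then $n_i=n_i'$, the matrices $P_i$ are doubly
stochastic, and $P_i(u,v)>0$ implies $\rho_y(g(u),v)\le\gamma$.
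By~\eqref{hybrid}, $\alpha(P)\ge\nu-d\gamma\ge1-\theta/4$. So we accept if the
checks are correct.

Suppose that $\dist_G(x,y)\ge\delta$, and consider a candidate for which all
the total variation distances are at most $\gamma$. Define $Q_i$ like $P_i$,
but with denominator $\max\{n_i(z),n_i'(z)\}$. Its row and column sums are at
most $1$, so it is a contraction. Also $Q_i\le P_i$ and
$1-\gamma\le\mu(Q_i)\le\mu(P_i)\le1$. Lemma~\ref{round} and~\eqref{perturb}
give $\alpha(P)\le1-\theta+2d\gamma\le1-0.9\theta$. So we reject if the checks
are correct. This proves the first half of the Main Lemma.

\section{Weighted labels}\label{weights}

When both strings are unknown, we cannot afford to find the numbers $n_i'(z)$
for every candidate. Instead we compute one set of weights for each string, and
use it for all candidates.

For labels $z,z'$ put $K(z,z')=\exp(-\beta\dist(z,z'))$. This is the $\ell$th
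tensor power of the $3\times3$ matrix with diagonal entries $1$ and other
entries $e^{-\beta/\ell}$, so it is positive semidefinite. Write
$K(z,z')=\langle\phi(z),\phi(z')\rangle$, where the $\phi(z)$ are unit vectors.

Fix a \emph{reference labelling} $\lambda_0$ for $x$. There are positive
weights $a(u)$ such that, on each part, the matrix
\[
 M_0(u,u')=a(u)\,K(\lambda_0(u),\lambda_0(u'))\,a(u')
\]
is doubly stochastic. This is the symmetric case of Sinkhorn's
theorem~\cite{Sink}; such weights are obtained by minimizing
$\frac12\sum M_0(u,u')-\sum\ln a(u)$. The diagonal entries show that
$a(u)\le1$. In the same way, a reference labelling for $y$ gives weights $b(v)$
and matrices $M_0'$.

Now let $\sigma\in\Pi$, and let $\lambda$ and $\lambda'$ be any labellings for
$x$ and $y$. Put
\[
 \xi_u=e^{-\gamma/2}a(u)\phi(\lambda(u)),\qquad
 \zeta_v=e^{-\gamma/2}b(v)\phi(\lambda'(v)).
\]
These vectors have length at most $1$ and non-negative inner products. The
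\emph{overlay of} $(\sigma,\lambda,\lambda')$ is defined by
\[
 P_i(u,v)=\langle\xi_u,\zeta_v\rangle\qquad(u\in V_i,\ v\in V_{\sigma(i)}).
\]
For a fixed $i$, let $M$ be the Gram matrix of the $\xi_u$ with $u\in V_i$, and
$M'$ that of the $\zeta_v$ with $v\in V_{\sigma(i)}$. Then
\begin{equation}\label{gram}
 \|P_i\|^2\le\|M\|\,\|M'\|,
\end{equation}
and the same holds for any subfamilies of these vectors. The \emph{excess
matrices} are the entrywise positive parts $(M-M_0)_+$ and $(M'-M_0')_+$. There
are $2r$ of them in all.

\begin{lem}\label{excess}
If $\dist_G(x,y)\ge\delta$ and every excess matrix has mass at most $\gamma$,
then $\alpha(P)\le1-0.9\theta$.
\end{lem}

\begin{proof}
Fix $i$. Let $B$ be the set of rows of $(M-M_0)_+$ with sum greater than
$\sqrt\gamma$, so that $|B|\le\sqrt\gamma\,m$. As $M_0$ and $M_0'$ are doubly
stochastic,
\[
 \Bigl\|\sum_{u\in B}\xi_u\Bigr\|^2\le|B|+\gamma m\le2\sqrt\gamma\,m,\qquad
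 \Bigl\|\sum_{v\in V_{\sigma(i)}}\zeta_v\Bigr\|^2\le m+\gamma m\le2m .
\]
By the Cauchy--Schwarz inequality, the rows of $P_i$ indexed by $B$ carry mass
at most $2\gamma^{1/4}$. The same is true of the columns defined similarly from
$(M'-M_0')_+$. Replace all these rows and columns by zeros.

The Gram matrices of the remaining vectors are symmetric and non-negative, with
row sums at most $1+\sqrt\gamma$. By~\eqref{gram}, dividing what is left of
$P_i$ by $1+\sqrt\gamma$ gives a contraction $Q_i$. It satisfies
\[
 \mu(P_i-Q_i)\le4\gamma^{1/4}+\sqrt\gamma\le5\gamma^{1/4}=\theta/(20d).
\]
Now apply Lemma~\ref{round} to $Q$, and use~\eqref{perturb}.
\end{proof}

\begin{lem}\label{honest}
Suppose that $x=y\circ g$, where $g\in G$ induces $\sigma$, and that
$\lambda=\lambda'\circ g$. If $\lambda$ and both reference labellings are
accurate, then every excess matrix is zero, every $P_i$ is a contraction, and
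$\alpha(P)\ge1-\theta/4$.
\end{lem}

\begin{proof}
Use $g$ to identify the vertices for $x$ with those for $y$. Then $x=y$ and
$\lambda=\lambda'$, and we write $\rho=\rho_x=\rho_y$. Distances under two
accurate labellings differ by at most $\gamma/\beta$. So, entry by entry,
\[
 e^{-2\gamma}M_0\le M\le M_0,\qquad e^{-2\gamma}M_0'\le M'\le M_0'.
\]
With~\eqref{gram}, this proves the first two assertions.

The weights $a$ and $b$ need not be equal. However,
\[
 P_i(u,v)=M(u,v)\frac{b(v)}{a(v)}=M'(u,v)\frac{a(u)}{b(u)} .
\]
Summing both expressions and taking their average, we find that
\[
 \mu(P_i)\ge\frac{e^{-2\gamma}}{2m}\sum_{u\in V_i}
 \Bigl(\frac{b(u)}{a(u)}+\frac{a(u)}{b(u)}\Bigr)\ge1-2\gamma .
\]
By Lemma~\ref{stoch}, there is a doubly stochastic $Q_i$ with
$\mu(P_i-Q_i)\le10\sqrt\gamma$.

If $\rho(u,v)>\gamma$, then accuracy gives
$P_i(u,v)\le e^{-\beta\gamma}=\gamma/m$. It follows that
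$m^{-1}\sum P_i(u,v)\rho(u,v)\le2\gamma$, and hence that
$m^{-1}\sum Q_i(u,v)\rho(u,v)\le12\sqrt\gamma$. By~\eqref{hybrid},
$\alpha(Q)\ge\nu-12d\sqrt\gamma$. Finally~\eqref{perturb} gives
$\alpha(P)\ge1-33d\sqrt\gamma\ge1-\theta/4$.
\end{proof}

\section{Two sampling estimates}\label{sampling}

Let $f$ and $f'$ be independent random vectors, each with mean $\one$ and
covariance matrix $C$. For a square matrix $D$, the random variable
$Z=f^\tp Df'$ has as its mean the sum of the entries of $D$. Expanding in
$f-\one$ and $f'-\one$ gives three uncorrelated non-constant terms, so
\begin{equation}\label{var}
 \Var Z=(D\one)^\tp C(D\one)+(D^\tp\one)^\tp C(D^\tp\one)+\tr(D^\tp CDC).
\end{equation}
We write $J$ for the all-one matrix and $\|\cdot\|_F$ for the Frobenius norm.

The first estimate is a weighted form of the collision estimate of Goldreich
and Ron~\cite{GR}.

\begin{lem}\label{detect}
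Let $D$ be an excess matrix with $\mu(D)>\gamma$. Choose two lists of
$s\ge10\sqrt m/\gamma$ vertices of its part, all uniformly and independently.
With probability at least $1/2$, we have $D(u,u')>0$ for some $u$ in the first
list and $u'$ in the second.
\end{lem}

\begin{proof}
Say $D=(M-M_0)_+$, and let $S>\gamma m$ be the sum of its entries. The entries
are at most $1$, so $\|D\|_F^2\le S$. Since $\|\sum_{u'}\xi_{u'}\|^2\le S+m$,
the sum of row $u$ of $D$ is at most
$\langle\xi_u,\sum_{u'}\xi_{u'}\rangle\le\sqrt{S+m}$. Thus
$\|D\one\|^2\le S\sqrt{S+m}$.

Let $f$ and $f'$ be the vectors of multiplicities in the two lists, multiplied
by $m/s$. Their covariance matrix $(mI-J)/s$ has norm at most $m/s$. As $D$ is
symmetric, \eqref{var} and Chebyshev's inequality give
\[
 \Pr(Z=0)\le\frac{2m\sqrt{S+m}}{sS}+\frac{m^2}{s^2S}
 \le\frac{2\sqrt{2m}}{\gamma s}+\frac{m}{\gamma s^2}\le\frac12 .\qedhere
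\]
\end{proof}

To estimate the agreement we need about $\sqrt n$ random points, but they may
involve only about $\sqrt m$ vertices. An \emph{$(s,T)$-sample} is obtained as
follows. Choose a set $Y\subseteq V$ by taking a uniform $s$-subset of each
part, and then choose $T$ points contained in $Y$, uniformly and independently.
The \emph{vector} of the sample is the vector of multiplicities of these
points, multiplied by $n/T$. It has mean $\one$.

\begin{lem}\label{twostage}
Let $0<\kappa\le1$, $10d\sqrt m/\kappa\le s\le m$ and $T\ge2\sqrt n/\kappa$. If
$f$ and $f'$ are the vectors of independent $(s,T)$-samples, and $D$ is an
$n\times n$ contraction, then $\Var(f^\tp Df')\le3\kappa n^2$.
\end{lem}

\begin{proof}
By~\eqref{var} the variance is at most $2n\|C\|_F+\|C\|_F^2$. So it suffices to
show that $\|C\|_F\le\kappa n$. Let $\Gamma(U,U')$ be $n^2$ times the
probability that the first two points of a sample are $U$ and $U'$. Then
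\[
 C=\frac1T(nI-J)+\Bigl(1-\frac1T\Bigr)(\Gamma-J).
\]
The first term has Frobenius norm at most $n^{3/2}/T\le\kappa n/2$.

Conditioning on $U\subseteq Y$ cannot make it more likely that
$U'\setminus U\subseteq Y$. Also $s\ge2k$. Hence
\[
 \Gamma(U,U')=\frac{\Pr(U\cup U'\subseteq Y)}
 {\Pr(U\subseteq Y)\Pr(U'\subseteq Y)}
 \le\frac{\Pr(U'\setminus U\subseteq Y)}{\Pr(U'\subseteq Y)}
 \le\Bigl(\frac{2m}{s}\Bigr)^{|U\cap U'|}.
\]
A uniform point $U'$ contains a given set $B\subseteq U$ with probability at
most $(k/m)^{|B|}$. So the average of $\Gamma(U,U')^2$ is at most
\[
 \sum_{B\subseteq U}\Bigl(\frac{4m^2}{s^2}\cdot\frac km\Bigr)^{|B|}
 =\Bigl(1+\frac{4km}{s^2}\Bigr)^d\le1+\frac{8d^2m}{s^2}\le1+\frac{\kappa^2}4 .
\]
The average of $\Gamma(U,U')$ is $1$, and therefore
$\|\Gamma-J\|_F\le\kappa n/2$.
\end{proof}

We apply this to the following matrix. Given an overlay $P$ and points $U,U'$
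with $x(U)=y(U')$, put
\[
 W(U,U')=(k!)^{-r}\sum_{\mathbf u,\mathbf v}\mathbf P(\mathbf u,\mathbf v),
\]
where $\mathbf u\in X$ and $\mathbf v\in X^\sigma$ run over the orderings of
$U$ and $U'$. Put $W(U,U')=0$ if $x(U)\ne y(U')$. Then
\begin{equation}\label{total}
 \sum_{U,U'}W(U,U')=n\,\alpha(P)/\nu .
\end{equation}
If the $P_i$ are contractions, then so is $W$. Indeed, $\mathbf P$ is a
contraction, and the normalized indicator vectors of the sets of orderings of
the points are orthonormal. The matrix of $\mathbf P$ with respect to these
vectors is thus a contraction, and $W$ is obtained from it by replacing some
entries by zero. This cannot increase the norm of a non-negative matrix.

\section{Completion of the proof}\label{completion}

We can now describe the tester for two unknown strings. Define, in this order,
\begin{gather*}
 t=\lceil10\sqrt{r\ell N}\rceil,\qquad L=r!\,t^{2r\ell},\qquad
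 R=\Bigl\lceil\frac4\theta\ln(10L)\Bigr\rceil,\\
 \kappa=\frac{\theta^2}{1000R},\qquad
 s=\Bigl\lceil\frac{10d\sqrt m}{\kappa\gamma}\Bigr\rceil,\qquad
 T=\Bigl\lceil\frac{2\sqrt n}{\kappa}\Bigr\rceil .
\end{gather*}
Both $R$ and $1/\kappa$ are at most $\Lambda^{O(1)}$, with an exponent
independent of $c_0$. So $s\le m$ if $c_0$ is large enough. The following
choices are made independently for each of the two strings.

\begin{enumerate}
\item Choose $\ell$ random faces of each type. Read the resulting reference
labels of all vertices, and compute the weights.
\item For each $i\le r$ and $j\le\ell$, choose a list of $t$ independent random
faces of type $i$, called \emph{batch} $(i,j)$.
\item Carry out $R$ independent rounds. In each round, choose two lists of $s$
random vertices from each part, and an $(s,T)$-sample. Read the string at the
$T$ points of the sample. Read it also at $F+u$, for every vertex $u$ in the
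lists or in the set $Y$, and every face $F$ in a batch of the type of the part
containing $u$.
\end{enumerate}

The queries are non-adaptive, and their number is at most
$2rm\ell+2R(T+3rs\ell t)$. This is $\sqrt n\,\Lambda^{O(1)}$, because
$m\le2\sqrt n$ by~\eqref{sizes} and $mN\le2kn$ by~\eqref{faces}.

A \emph{candidate} now consists of an element $\sigma\in\Pi$ and a choice of
one face from each of the $2r\ell$ batches. There are at most $L$ candidates.
Each determines labellings $\lambda$ and $\lambda'$, and hence an overlay $P$
and a matrix $W$. A candidate \emph{passes} a round if
\begin{enumerate}
\item[(i)] each excess matrix vanishes on all pairs taken from the two lists
for its string and part; and
\item[(ii)] $Z=f^\tp Wf'\ge(1-\theta/2)n$, where $f$ and $f'$ are the vectors
of the samples for $x$ and $y$.
\end{enumerate}
Both conditions can be decided from the values read. The tester accepts if some
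candidate passes every round.

\medskip
Suppose first that $\dist_G(x,y)\ge\delta$. Condition on Steps 1 and 2, and fix
a candidate. If one of its excess matrices has mass greater than $\gamma$, then
it passes a round with probability at most $1/2$, by Lemma~\ref{detect}.
Otherwise Lemma~\ref{excess} and~\eqref{total} give $\E Z\le(1-0.8\theta)n$.
Since $Z\ge0$, Markov's inequality shows that (ii) holds with probability at
most $1-\theta/4$. So the tester accepts with probability at most
$L(1-\theta/4)^R\le1/10$.

\medskip
Suppose next that $x=y\circ g$, where $g$ induces $\sigma$. Count the pairs
$(F,F')$ with $g(F)=F'$, where $F$ is an entry of batch $(i,j)$ for $x$ and
$F'$ is an entry of batch $(\sigma(i),j)$ for $y$. This is a sum of $t^2$
pairwise independent indicators of mean $1/N$, so it is zero with probability
at most $N/t^2$. Thus, with probability at least $0.99$, there is such a pair
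for every $(i,j)$.

Condition on this event. Form a candidate from $\sigma$ and, for each $(i,j)$,
the first such pair in the lexicographic order of positions. The selected faces
$F$ are independent and uniform, since the rule for selecting them depends only
on which of the faces $g(F)$ and $F'$ are equal. We have
$\lambda=\lambda'\circ g$. With probability at least $0.99$, the labelling
$\lambda$ and both reference labellings are accurate.

In that case Lemma~\ref{honest} applies. Condition (i) always holds, $W$ is a
contraction, and $\E Z\ge(1-\theta/4)n$. By Lemma~\ref{twostage} and
Chebyshev's inequality, (ii) fails in some round with probability at most
$48R\kappa/\theta^2<0.05$. So the tester accepts with probability at least
$0.9$. This proves the Main Lemma.

\section{Lower bounds}\label{lower}

It remains to prove the lower bounds of Theorem~\ref{main}, for which we may
take $\delta=1/10$. Constant strings show that at least one query is needed, so
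we may assume that $n$ is large. By Lemma~\ref{cameron} and~\eqref{sizes},
$\log|G|=o(n)$.

\begin{lem}
We have $q_2(G,1/10)=\Omega(\sqrt n)$.
\end{lem}

\begin{proof}
Choose $y$ and $g\in G$ uniformly. In one experiment let $x=y\circ g$, and in
another let $x$ be uniform and independent of $y$ and $g$. In the second,
Hoeffding's inequality gives $\dist_G(x,y)\ge1/10$ with probability at least
$1-|G|e^{-\Omega(n)}=1-o(1)$.

Couple the experiments so that a tester sees the same answers until, for some
$\omega$, it has queried both $x(\omega)$ and $y(g(\omega))$. In the second
experiment the queries are independent of $g$. As $G$ is transitive, $q$
queries contain such a pair with probability at most $q^2/n$. Hence
$q^2/n\ge1/3-o(1)$.
\end{proof}

The lower bound for $q_1$ is trivial if $\log|G|=O((\log n)^2)$.
By~\eqref{sizes}, the next lemma covers the remaining cases.

\begin{lem}
If $G$ is as in Lemma~\ref{cameron}(a), with $d\ge2$ and $m$ larger than a
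suitable absolute constant, then $q_1(G,1/10)=\Omega(\sqrt m/k)$.
\end{lem}

\begin{proof}
Let $f$ be a map $V_1\to V_1$, extended by the identity to $V$. Put
$x_f(U)=y(f(U))$ if $f$ is injective on $U$, and $x_f(U)=1$ otherwise.

Suppose that $|f(V_1)|\le3m/4$. Then $x_f$ depends only on the values of $y$ at
the points contained in $f(V)$, and there are at most $3n/4$ of these. Let $y$
be random and fix $g\in G$. Given these values, at least $n/4$ values of
$y\circ g$ remain uniform and independent. So $\dist(x_f,y\circ g)<1/10$ with
probability $e^{-\Omega(n)}$. There are at most $m^m|G|=e^{o(n)}$ pairs
$(f,g)$. We can therefore fix $y$ such that $\dist_G(x_f,y)\ge1/10$ whenever
$|f(V_1)|\le3m/4$.

A uniformly random map $f$ satisfies this condition with probability $1-o(1)$
as $m\to\infty$. If instead $f$ is a random even permutation, then
$\dist_G(x_f,y)=0$. Now $q$ queries to $x_f$ can be answered from $kq$ values
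of $f$. If $kq\le m-2$, the distributions of these values in the two cases have
total variation distance at most $(kq)^2/m$, even when the queries are
adaptive. Hence $(kq)^2/m\ge1/3-o(1)$.
\end{proof}

\section{Imprimitive groups}\label{imprim}

To prove Theorem~\ref{trans} we need a theorem of Austin and Tao~\cite{AT},
which extends work of Alon and Shapira and of R\"odl and Schacht. A
\emph{colouring} of a finite set assigns an element of a fixed finite palette
to each $d$-tuple of distinct elements. A property of colourings is
\emph{hereditary} if it is preserved by isomorphisms and by restriction to
subsets.

\begin{lem}\label{at}
For each hereditary property and each $\epsilon'>0$, there are an integer $h$
and a number $\eta>0$ such that the following holds. If a coloured set has at
least $h$ elements, and at least a proportion $1-\eta$ of its $h$-subsets have
the property, then the whole set can be given the property by changing colours
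within at most a proportion $\epsilon'$ of its $d$-subsets.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{trans}]
Fix an integer $d\ge2$ with $d>1/\epsilon$, and let $m$ be large. Let $V$ be
the disjoint union of copies $V_1,\dots,V_d$ of $\Z_m$. Put
$B=V_1\times\dots\times V_d$ and $\Omega=B\times\Z_2$. Let $\mathcal C$ be the
set of functions $c_1+\dots+c_d$ from $B$ to $\Z_2$ in which $c_j$ does not
depend on the $j$th coordinate. The maps
\[
 (b,e)\mapsto(b+\tau,\;e+c(b))\qquad(\tau\in\Z_m^d,\ c\in\mathcal C)
\]
form a transitive group $G$ of degree $n=2m^d$, and
$\log|G|\ge m^{d-1}\ge n^{1-\epsilon}$.

We use the subsets of $\Z_2$ as colours. Call a colouring $S$ \emph{soluble} if
there are $\Z_2$-valued functions $c_1,\dots,c_d$ on $d$-tuples, with $c_j$
independent of the $j$th coordinate, such that $\sum_jc_j(b)\in S(b)$ for every
coloured tuple $b$. This property is hereditary. Apply Lemma~\ref{at} with
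$\epsilon'=\delta/(2d^d)$.

Given $x$, $y$ and $\tau$, colour $V$ by putting
\[
 S_\tau(b)=\{e'\in\Z_2: x(b,e)=y(b+\tau,e+e')\text{ for both }e\in\Z_2\}
\]
for $b\in B$, and $S_\tau(b)=\Z_2$ for the other tuples. If $S_\tau$ can be
made soluble by changes within at most $\epsilon'(dm)^d$ of the $d$-subsets,
then a solution gives $g\in G$ with $\dist(x,y\circ g)\le\delta/2$. So, if
$\dist_G(x,y)\ge\delta$, then for every $\tau$ at least a proportion $\eta$ of
the $h$-subsets of $V$ are insoluble.

For $Y\subseteq V$, let $\Omega(Y)=\prod_j(Y\cap V_j)\times\Z_2$. Let $\tau$
act on $V$ by adding $\tau_j$ in $V_j$. If $S_\tau$ is insoluble on $Y$, then
the values of $x$ on $\Omega(Y)$ and of $y$ on $\Omega(Y+\tau)$ exclude every
element of $G$ with translation part $\tau$. Our testers reject only when all
of $G$ has been excluded, so their error is one-sided.

If $y$ is known, read $x$ on $\Omega(Y)$ for a random $h$-set $Y$. This costs
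$O(1)$ queries, and excludes a given $\tau$ with probability at least $\eta$.

If neither string is known, choose $Y$ and $Y'$ by including each vertex in
each of them independently with probability $\sqrt{h/m}$. Read $x$ on
$\Omega(Y)$ and $y$ on $\Omega(Y')$, at an expected cost of $O(\sqrt n)$. The
size of $Y\cap(Y'-\tau)$ is binomial with mean $dh$, so it is at least $h$ with
probability at least $1/2$. Given its size, this set is uniform. Thus a given
$\tau$ is excluded with probability at least $\eta/2$.

In both cases, $O(\log n)$ repetitions exclude all $m^d$ translations with
probability at least $9/10$. In the second case we accept without reading
anything if the total cost would exceed ten times its expectation.
\end{proof}

\begin{rk}
The upper bound for $q_1$ in Theorem~\ref{main} also requires primitivity. Let
$p$ be a large prime and $h=\lfloor\sqrt p\rfloor$. The maps
$(a,b)\mapsto(a+\tau,b+f(a))$, where $f$ is a polynomial of degree less than
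$h$, form a transitive group of order $p^{h+1}$ on $\Z_p^2$. Let $y(a,b)=1$
exactly when $0\le b<p/2$, and put $x_f(a,b)=y(a,b+f(a))$. If $f$ is a
uniformly random function, then Hoeffding's inequality over the $p$ values of
$a$ gives $\dist_G(x_f,y)\ge1/10$ with probability at least
$1-p^he^{-\Omega(p)}$. But $h$ values cannot distinguish a random function from
a random polynomial of degree less than $h$. So
$q_1(G,1/10)\ge h+1\ge\log|G|/\log n$.
\end{rk}

\section{Open problems}

\noindent
1. What are the query complexities, for either kind of error, when $G$ is the
automorphism group of a complete binary tree acting on its leaves?

\medskip\noindent
2. For a large primitive group, how many queries to $y$ are needed if only
$\sqrt{\log|G|}\,(\log n)^{O(1)}$ queries to $x$ are allowed?

\end{document}
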